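\documentclass[12pt,a4paper]{amsart}

\usepackage[hmargin=2.0cm,vmargin=2cm]{geometry}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\newcommand{\mbC}{\mathbb C}
\newcommand{\oM}{\overline{\mathcal M}}
\newcommand{\cL}{\mathcal L}
\def\d{\partial}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\title[Open KdV and open Virasoro: a short proof]{A short proof of the equivalence of the open KdV and the open Virasoro equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
R. Pandharipande, J. Solomon and R. Tessler proposed two systems of equations, of KdV and of Virasoro type, for the intersection numbers on the moduli space of Riemann surfaces with boundary. A. Buryak showed that the two systems define the same series. We give a short elementary proof of his theorem. It shows that the Virasoro equations follow from the string equation, all at once, by the quadratic Gelfand--Dickey identity.
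\end{abstract}

\maketitle

\section{Introduction}

Let $\oM_{g,n}$ be the moduli space of stable curves of genus~$g$ with~$n$ marked points, and let $\psi_1,\ldots,\psi_n$ be its cotangent line classes. Their integrals are collected in the closed potential
$$
F^c:=\sum_{\substack{g\ge 0,n\ge 1\\2g-2+n>0}}\frac{u^{2g-2}}{n!}\sum_{k_1,\ldots,k_n\ge 0}t_{k_1}\cdots t_{k_n}\int_{\oM_{g,n}}\psi_1^{k_1}\cdots\psi_n^{k_n}.
$$
This series can be described either by the KdV hierarchy (\cite{Wit91,Kon92}) or by the Virasoro equations (\cite{DVV91}).

In~\cite{PST14} R.~Pandharipande, J.~Solomon and R.~Tessler proposed analogs of both descriptions for the open potential~$F^o$, which plays the same role for Riemann surfaces with boundary. Both of their systems are overdetermined. In~\cite{Bur15} A.~Buryak proved that they have a common solution. Our aim is to give a simpler proof of this result. The statement concerns only formal power series, so the geometric definition of~$F^o$ will not be needed.

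All series below belong to $\mbC[u,u^{-1}][[s,t_0,t_1,\ldots]]$. We put $x:=t_0$ and denote the derivative by~$x$ with a prime.

\subsection{Closed KdV and Virasoro equations}\label{subsection: closed}

Here we list the three results that we use without proof. All of them belong to the closed theory.

\subsubsection{KdV hierarchy}

There are polynomials $K_n$ in $w,w',w'',\ldots$, with coefficients in~$\mbC[u]$ and without constant term, such that
\begin{gather}\label{eq: K}
K_0=w,\qquad \frac{2n+1}{2u^2}K_n'=wK_{n-1}'+\frac12w'K_{n-1}+\frac18K_{n-1}''',\quad n\ge 1.
\end{gather}
The flows $\frac{\d w}{\d t_n}=K_n'$ commute (see e.g.~\cite{Dic03}).

\subsubsection{Witten--Kontsevich theorem}

For $w=\frac{\d^2F^c}{\d t_0^2}$ we have $\frac{\d^2F^c}{\d t_0\d t_n}=K_n$, $n\ge 0$ (\cite{Wit91,Kon92}).

\subsubsection{Virasoro equations}

For $n\ge -1$ let
\begin{multline*}
L_n:=\sum_{i\ge 0}\frac{(2i+2n+1)!!}{2^{n+1}(2i-1)!!}(t_i-\delta_{i,1})\frac{\d}{\d t_{i+n}}+\frac{u^2}{2}\sum_{i+j=n-1}\frac{(2i+1)!!(2j+1)!!}{2^{n+1}}\frac{\d^2}{\d t_i\d t_j}\\
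+\delta_{n,-1}\frac{t_0^2}{2u^2}+\frac{\delta_{n,0}}{16},
\end{multline*}
where $(-1)!!:=1$ and $\frac{\d}{\d t_{-1}}:=0$. Summation indices are non-negative throughout the paper. Then (\cite{DVV91}, see also~\cite{KS91})
\begin{gather}\label{eq: closed virasoro}
L_n\exp(F^c)=0,\quad n\ge -1.
\end{gather}
The case $n=-1$ is the string equation. It implies that $w|_{t_{\ge 1}=0}=u^{-2}x$.

\subsection{Open KdV and open Virasoro equations}

The first system of~\cite{PST14} consists of the open KdV equations
\begin{gather}\label{eq: open kdv}
\frac{2n+1}{2}\frac{\d F^o}{\d t_n}=u\frac{\d F^o}{\d s}\frac{\d F^o}{\d t_{n-1}}+u\frac{\d^2 F^o}{\d s\d t_{n-1}}+\frac{u^2}{2}\frac{\d F^o}{\d t_0}\frac{\d^2 F^c}{\d t_0\d t_{n-1}}-\frac{u^2}{4}\frac{\d^3 F^c}{\d t_0^2\d t_{n-1}},\quad n\ge 1,
\end{gather}
with the initial condition
\begin{gather}\label{eq: initial}
F^o|_{t_{\ge 1}=0}=u^{-1}\left(\frac{s^3}{6}+t_0s\right).
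\end{gather}
The second one consists of the open Virasoro equations
\begin{gather}\label{eq: open virasoro}
\cL_n\exp(F^o+F^c)=0,\quad n\ge -1,\qquad\text{where}\quad\cL_n:=L_n+u^ns\frac{\d^{n+1}}{\d s^{n+1}}+\frac{3n+3}{4}u^n\frac{\d^n}{\d s^n}.
\end{gather}

\subsection{Main result}

We prove both main theorems of~\cite{Bur15}.

\begin{theorem}\label{theorem: existence}
Exactly one series $F^o$ satisfies~\eqref{eq: open kdv} and~\eqref{eq: initial}. For this series we also have
\begin{gather}\label{eq: s-equation}
\frac{\d F^o}{\d s}=u\left(\frac12\left(\frac{\d F^o}{\d t_0}\right)^2+\frac12\frac{\d^2F^o}{\d t_0^2}+\frac{\d^2F^c}{\d t_0^2}\right).
\end{gather}
\end{theorem}

\begin{theorem}\label{theorem: main}
The same series $F^o$ solves the open Virasoro equations~\eqref{eq: open virasoro}. It is their only solution with $F^o|_{t_*=0}=u^{-1}\frac{s^3}{6}$.
\end{theorem}

\subsection{Relation to earlier proofs}

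The proof in~\cite{Bur15} studies the expression
\begin{gather}\label{eq: difference}
\left(\cL_n-u\frac{\d}{\d s}\circ\cL_{n-1}\right)\exp(F^o+F^c).
\end{gather}
There it is expanded into a long non-linear formula, whose vanishing is checked separately for $n=0,1,2$; the lengthy computation for $n=2$ is omitted. The Virasoro commutation relations give the remaining cases. H.~Muraki and C.~Rim (\cite{MR18}) follow the same plan after a Laplace transform in~$s$.

The other proofs that we know treat all $n$ together, but need more theory. In~\cite{Bur16} the Virasoro equations are deduced from a residue formula for $\exp(F^o)$, which rests on Sato's formula for the wave function and on identities for the Airy series. The derivation in~\cite{BT17} starts from a relation between $\exp(F^o)$ and the wave function through a formal Fourier transform, obtained from a matrix model. A.~Alexandrov (\cite{Ale14}) uses the Kontsevich--Penner model and Kac--Schwarz operators. Recently Z.~Feng, L.~Geng and C.-Z.~Wu (\cite{FGW26}) gave a proof by means of the additional symmetries of the KP-mKP hierarchy.

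We take three ideas from~\cite{Bur15,Bur16}: the open KdV equations are linear in~$\exp(F^o)$ and come from the Lax pairs of the KdV hierarchy; the open string equation follows from a uniqueness argument; and one should consider~\eqref{eq: difference}. Our contribution is the proof of Proposition~\ref{proposition: recursion}, which says that~\eqref{eq: difference} vanishes for every~$n$. We write the open Virasoro operators and the $x$-derivatives of the closed Virasoro equations in terms of the same first order operators. The Leibniz rule then reduces the proposition to a classical identity of I.~M.~Gelfand and L.~A.~Dickey (\cite{GD75}), which is verified by one differentiation. We need no pseudo-differential operators, no Sato theory, no explicit formula for~$F^o$, and not even the Virasoro commutation relations.

\subsection{Organization of the paper}

Section~\ref{section: linear} puts the open KdV equations in a linear form and proves two operator identities. The first identity leads to Theorem~\ref{theorem: existence} in Section~\ref{section: existence}, and the second one to Theorem~\ref{theorem: main} in Section~\ref{section: virasoro}.

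\section{Linear form of the open KdV equations}\label{section: linear}

In this section we choose a normalization that removes the double factorials and the powers of~$u$. For $n\ge 0$ let
$$
D_n:=\frac{(2n+1)!!}{2^{n+1}u^{2n}}\frac{\d}{\d t_n},\qquad\lambda:=u^{-1}\frac{\d}{\d s},\qquad r_0:=1,\qquad r_{n+1}:=D_n\d_xF^c.
$$
For $n<0$ we put $D_n:=0$ and $r_n:=0$. By the Witten--Kontsevich theorem, $r_1=\frac w2,r_2,\ldots$ are differential polynomials in~$w$ without constant term, and~\eqref{eq: K} becomes
\begin{gather}\label{eq: r}
D_nw=r_{n+1}'=wr_n'+\frac12w'r_n+\frac18r_n''',\quad n\ge 0.
\end{gather}
Introduce the operators
$$
H:=\frac12\d_x^2+w,\qquad X_n:=\frac12r_n\d_x-\frac14r_n',\qquad E_n:=D_n-\lambda D_{n-1}-X_n,\qquad n\ge 0.
$$
Note that $E_0=0$. Put $\phi=\exp(F^o)$. After multiplication by $\frac{(2n-1)!!}{2^nu^{2n}}\phi$ and by $u^{-1}\phi$ respectively, equations~\eqref{eq: open kdv} and~\eqref{eq: s-equation} take the form
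\begin{gather}\label{eq: linear}
E_n\phi=0,\qquad\qquad\lambda\phi=H\phi.
\end{gather}

Let $z$ be a formal variable, $R:=\sum_n r_nz^n$ and $X:=\sum_n X_nz^n=\frac12R\d_x-\frac14R'$. The next lemma is classical. Its second part is the Gelfand--Dickey identity, written for operators.

\begin{lemma}\label{lemma: identities}
We have
\begin{gather}
[X_n,H]=r_{n+1}'-r_n'H,\label{eq: commutator}\\
R^2(1-zH)+2zX^2=1.\label{eq: GD}
\end{gather}
\end{lemma}
\begin{proof}
Since $[X_n,H]=-\frac12r_n'\d_x^2+\frac12w'r_n+\frac18r_n'''$, equation~\eqref{eq: commutator} is a restatement of~\eqref{eq: r}.

Next, $X^2=\frac14R^2\d_x^2-\frac18RR''+\frac1{16}(R')^2$. So the left-hand side of~\eqref{eq: GD} is the multiplication by
$$
G:=R^2(1-zw)-\frac z4RR''+\frac z8(R')^2.
$$
By~\eqref{eq: r},
$$
G'=2R\left(R'-z\left(wR'+\frac12w'R+\frac18R'''\right)\right)=0.
$$
This is an identity of differential polynomials, so $G$ does not depend on $w,w',\ldots$. Setting $w=0$ we get $R=1$ and $G=1$.
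\end{proof}

\section{Proof of Theorem~\ref{theorem: existence}}\label{section: existence}

\subsection{Uniqueness}\label{subsection: uniqueness}

The equations $E_n\phi=0$, $n\ge 1$, are equivalent to
\begin{gather}\label{eq: solved}
D_n\phi=\sum_{j=0}^nX_j\lambda^{n-j}\phi,\quad n\ge 1.
\end{gather}
The right-hand side contains derivatives only by $x$ and~$s$. By induction on the degree in $t_1,t_2,\ldots$, any solution is determined by its restriction to $t_{\ge 1}=0$.

\subsection{Existence}

We use the standard zero-curvature argument. Let $B_n:=\sum_{j=0}^nX_jH^{n-j}$.

\begin{lemma}\label{lemma: commutativity}
The operators $\lambda-H$ and $D_n-B_n$, $n\ge 1$, pairwise commute.
\end{lemma}
\begin{proof}
We treat $w,w',\ldots$ as independent variables, on which the $D_n$ act by the commuting flows~\eqref{eq: r}. By~\eqref{eq: commutator}, the sum $[B_n,H]$ telescopes to $r_{n+1}'=[D_n,H]$. Thus $D_n-B_n$ commutes with~$H$, and hence with $\lambda-H$.

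It follows that $C:=[D_m-B_m,D_n-B_n]$ commutes with~$H$. This is a differential operator in~$x$ whose coefficients are differential polynomials. They have no constant terms, because at $w=0$ all $D_nw$ vanish and $B_n=2^{-n-1}\d_x^{2n+1}$. If $C=c\,\d_x^k+\ldots$, where the dots denote terms of lower order, then $0=[H,C]=c'\d_x^{k+1}+\ldots$. So $c'=0$, and therefore $c=0$. We conclude that $C=0$.
\end{proof}

By the formal Frobenius theorem, there is a series $\phi$ with
\begin{gather}\label{eq: lax}
\lambda\phi=H\phi,\qquad D_n\phi=B_n\phi,\quad n\ge 1,\qquad\phi|_{s=t_{\ge 1}=0}=1.
\end{gather}
For completeness we recall the construction. Let $y=(s,t_1,t_2,\ldots)$ and rescale the operators of the lemma to the form $\nabla_a=\frac{\d}{\d y_a}-A_a$. Start with $\phi=1$. Suppose that the series $\nabla_a\phi$ have no terms of degree less than~$d$ in~$y$, and let $e_a$ be their parts of degree~$d$. The commutativity gives $\frac{\d e_a}{\d y_b}=\frac{\d e_b}{\d y_a}$. Hence subtracting $\frac1{d+1}\sum_ay_ae_a$ from~$\phi$ removes all~$e_a$, and we can pass to $d+1$.

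Since $\lambda$ commutes with $H$, we have $\lambda^k\phi=H^k\phi$. So~\eqref{eq: lax} implies~\eqref{eq: solved}, and $\phi$ satisfies~\eqref{eq: linear}. At $t_{\ge 1}=0$ the first equation in~\eqref{eq: lax} reads $u^{-1}\frac{\d\phi}{\d s}=\frac12\phi''+u^{-2}x\phi$. Its only solution that equals~$1$ at $s=0$ is
\begin{gather}\label{eq: initial phi}
\phi|_{t_{\ge 1}=0}=\exp\left(u^{-1}\left(\frac{s^3}{6}+xs\right)\right).
\end{gather}
Thus $F^o:=\log\phi$ satisfies \eqref{eq: open kdv}, \eqref{eq: initial} and~\eqref{eq: s-equation}. This proves Theorem~\ref{theorem: existence}.

\section{Proof of Theorem~\ref{theorem: main}}\label{section: virasoro}

In this section $\phi=\exp(F^o)$ is the series constructed above. We first write the open Virasoro equations as $M_n\phi=0$. Then we show that $M_{-1}\phi=0$ and that $M_n\phi=\lambda M_{n-1}\phi$.

\subsection{Linear form of the Virasoro equations}

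Let $q_i:=\frac{2^iu^{2i}}{(2i-1)!!}(t_i-\delta_{i,1})$. Then $q_0=x$, $D_jq_i=(i+\frac12)\delta_{i,j}$ and
$$
u^{-2n}L_n=\sum_{i\ge 0}q_iD_{i+n}+\frac12\sum_{i+j=n-1}D_iD_j+\delta_{n,-1}\frac{x^2}{2}+\frac{\delta_{n,0}}{16}.
$$
The closed Virasoro equations~\eqref{eq: closed virasoro} therefore say that
\begin{gather}\label{eq: closed expanded}
\sum_{i\ge 0}q_iD_{i+n}F^c+\frac12\sum_{i+j=n-1}\left(D_iD_jF^c+D_iF^c\cdot D_jF^c\right)+\delta_{n,-1}\frac{x^2}{2}+\frac{\delta_{n,0}}{16}=0.
\end{gather}
Define operators $J_i$ for all integers $i$ by
$$
J_i(f):=(D_iF^c)f+\frac12D_if,\qquad J_{-1-i}(f):=q_if,\qquad i\ge 0.
$$
They commute with $\lambda$, and for every integer $i$ we have
\begin{gather}\label{eq: J rules}
J_i(fg)=J_i(f)g+\frac12fD_ig,\qquad[\d_x,J_i]=r_{i+1}.
\end{gather}

Expand $L_n(e^{F^c}\phi)$ by the Leibniz rule. The terms where $\phi$ is not differentiated cancel by~\eqref{eq: closed expanded}. We get $u^{-2n}\cL_n(e^{F^c}\phi)=e^{F^c}M_n\phi$, where
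\begin{gather}\label{eq: M}
M_n:=V_n+us\lambda^{n+1}+\frac{3n+3}{4}\lambda^n,\qquad V_n:=\sum_{j\ge 0}J_{n-1-j}D_j.
\end{gather}

The same operators $J_{n-1-j}$ appear in the $x$-derivatives of the closed equations:
\begin{gather}\label{eq: J r}
\sum_{j\ge 0}J_{n-1-j}(r_j)=0,\qquad\sum_{j\ge 0}J_{n-1-j}(r_j')=-\sum_{i+j=n}r_ir_j,\qquad n\ge 0.
\end{gather}
Indeed, replace $n$ by $n-1$ in~\eqref{eq: closed expanded} and differentiate by~$x$. The first sum gives the terms $J_{n-1-j}(r_j)$ with $j\ge\max(n,1)$, and the second sum gives those with $1\le j\le n-1$. The remaining term $J_{n-1}(1)$ comes from differentiating $q_0=x$ if $n\ge 1$, and from $\frac{x^2}2$ if $n=0$. This is the first identity. The second one is its $x$-derivative, by~\eqref{eq: J rules}.

\subsection{Open string equation}

\begin{lemma}\label{lemma: string}
We have $M_{-1}\phi=0$.
\end{lemma}
\begin{proof}
The vector field $V_{-1}=\sum_jq_{j+1}D_j$ commutes with $\d_x$ and $\lambda$, and $[V_{-1},D_n]=-(n+\frac12)D_{n-1}$. By~\eqref{eq: closed expanded}, $V_{-1}F^c=-\frac{x^2}{2}$. Applying $D_{n-1}\d_x$ we get $V_{-1}r_n=-(n-\frac12)r_{n-1}$ for $n\ge 1$. Since $M_{-1}=V_{-1}+us$ and $[\lambda,us]=1$, for $n\ge 1$ we obtain
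$$
[M_{-1},E_n]=-\left(n+\tfrac12\right)D_{n-1}+\left(n-\tfrac12\right)(\lambda D_{n-2}+X_{n-1})+D_{n-1}=-\left(n-\tfrac12\right)E_{n-1}.
$$
Therefore all $E_n$ annihilate $M_{-1}\phi$. At $t_{\ge 1}=0$ this series equals $-u^2\phi'+us\phi$, which is zero by~\eqref{eq: initial phi}. By Section~\ref{subsection: uniqueness}, it vanishes identically.
\end{proof}

\subsection{Recursion}

\begin{proposition}\label{proposition: recursion}
For all $n\ge 0$ we have $M_n\phi=\lambda M_{n-1}\phi$.
\end{proposition}
\begin{proof}
From~\eqref{eq: M} and $[\lambda,us]=1$ we get $M_n-\lambda M_{n-1}=V_n-\lambda V_{n-1}-\frac14\lambda^n$. So we must show that $Y_n:=4(V_n-\lambda V_{n-1})\phi$ is equal to $\lambda^n\phi$. Using in turn the equations $E_j\phi=0$, the Leibniz rule~\eqref{eq: J rules} and identities~\eqref{eq: J r}, we find
\begin{align*}
Y_n&=4\sum_{j\ge 0}J_{n-1-j}\left(D_j\phi-\lambda D_{j-1}\phi\right)=\sum_{j\ge 0}J_{n-1-j}\left(2r_j\phi'-r_j'\phi\right)\\
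&=2\phi'\sum_{j\ge 0}J_{n-1-j}(r_j)-\phi\sum_{j\ge 0}J_{n-1-j}(r_j')+2\sum_{i+j=n-1}X_jD_i\phi\\
&=\sum_{i+j=n}r_ir_j\phi+2\sum_{i+j=n-1}X_jD_i\phi.
\end{align*}
In terms of generating series,
$$
\sum_{n\ge 0}z^nY_n=R^2\phi+2zX\sum_{i\ge 0}z^iD_i\phi.
$$
Apply the operator $1-z\lambda$, which commutes with $R$ and $X$. Equations~\eqref{eq: linear} say that $(1-z\lambda)\sum_iz^iD_i\phi=X\phi$ and $(1-z\lambda)\phi=(1-zH)\phi$. Hence, by the Gelfand--Dickey identity~\eqref{eq: GD},
$$
(1-z\lambda)\sum_{n\ge 0}z^nY_n=\left(R^2(1-zH)+2zX^2\right)\phi=\phi.
$$
Thus $Y_n=\lambda^n\phi$.
\end{proof}

By Lemma~\ref{lemma: string} and Proposition~\ref{proposition: recursion}, $M_n\phi=\lambda^{n+1}M_{-1}\phi=0$ for all $n\ge -1$. These are the open Virasoro equations.

It remains to check the uniqueness. Suppose that a series $Z$ is annihilated by all $\cL_n$ and that $Z|_{t_*=0}=0$. Put $\deg t_i:=2i+1$ and $\deg s:=0$. The term $-\frac{(2n+3)!!}{2^{n+1}}\frac{\d}{\d t_{n+1}}$ of $\cL_n$ lowers the degree by $2n+3$, while the other terms lower it by at most $2n+2$. If $Z$ were non-zero, its component of lowest degree would therefore be independent of all~$t_i$, which contradicts $Z|_{t_*=0}=0$. Applying this to the difference of the series $\exp(F^o+F^c)$ for two solutions, we complete the proof of Theorem~\ref{theorem: main}.

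\end{document}
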